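\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\Aut{\mathrm{Aut}}
\def\Der{\mathrm{Der}}
\def\IDer{\mathrm{IDer}}
\def\HH{\mathrm{HH}}
\def\CF{\mathcal{F}}

\title[Simplicity of $\HH^1(B)$ for normal defect]{A short proof of the simplicity
criterion for $\HH^1(B)$ for blocks with a normal defect group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linckelmann and Wang proved that a block with a normal defect group has a simple
Lie algebra $\HH^1$ exactly when it is nilpotent and its defect group is
elementary abelian of order at least $3$. We give a short proof which uses no
group cohomology. The main point is that an indecomposable symmetric algebra with
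simple $\HH^1$ is a matrix algebra over its centre, provided that some derivation
does not annihilate the symmetrising form. Combined with a recent preprint of
Antrobus, this also removes the normality hypothesis for abelian defect groups,
and for all blocks in characteristic greater than $5$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$.
Jacobson \cite{Jac} showed that the derivations on the group algebra over $k$ of an
elementary abelian $p$-group of order at least $3$ form a simple Lie algebra.
Linckelmann and Rubio y Degrassi \cite{LR} proved that, up to Morita equivalence,
these are the only blocks with one simple module whose first Hochschild cohomology
is simple. They left open the case of several simple modules. For normal defect
groups this was settled by Linckelmann and Wang, and the purpose of this note is to
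give a short proof of their result.

\begin{Theorem}[{\cite[Theorem 1.1]{LW}}] \label{thm1}
Suppose that $B$ is a block of a finite group algebra $kG$ whose defect group $P$
is normal in $G$. The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] The Lie algebra $\HH^1(B)$ is simple.
\item[{\rm (ii)}] The block $B$ is nilpotent, $P$ is elementary abelian, and
$|P|\geq 3$.
\end{itemize}
If these conditions hold, then $\HH^1(B)\cong\HH^1(kP)$ as Lie algebras.
\end{Theorem}

The proof in \cite{LW} begins by replacing $B$ with a twisted group algebra
$k_\alpha(P\rtimes E)$. Its central step, \cite[Theorem 8.1]{LW}, says that for
$1\neq e\in E$ every class in $\mathrm{H}^1(P;kPe)$ contains a cocycle with values
in $J(kP)^2e$. This is proved by an induction involving coprime action and
inflation-restriction sequences. Three cases are then treated separately: $P$
nonabelian, $P$ abelian with $[P,E]<P$, and $P$ abelian with $[P,E]=P$.

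We keep the first reduction. In place of the remaining steps we use the following
result, whose statement and proof involve no groups.

\begin{Theorem} \label{thm2}
Let $A$ be an indecomposable symmetric $k$-algebra with symmetrising form $s$.
Suppose that $\HH^1(A)$ is a simple Lie algebra and that $s\circ f\neq 0$ for some
derivation $f$ on $A$. Then $A\cong M_n(Z(A))$ for some $n\geq 1$, and $z^p=0$ for
all $z\in J(Z(A))$.
\end{Theorem}

For $k_\alpha(P\rtimes E)$ a suitable derivation $f$ can be written down, and a
dimension count then gives Theorem \ref{thm1}. Apart from standard facts, the
proof quotes only the theorems of K\"ulshammer and Jacobson, both of which are
also used in \cite{LW}. It does not recover the solvability criteria of that paper.

It is observed in \cite{LW} that Brou\'e's conjecture would extend Theorem
\ref{thm1} to all blocks with abelian defect groups. Theorem \ref{thm2} gives this
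extension, and more, when it is combined with a recent preprint of Antrobus
\cite{An}. That preprint plays no role in the proofs of Theorems \ref{thm1} and
\ref{thm2}.

\begin{Corollary} \label{cor1}
The conclusions of Theorem \ref{thm1} hold without the normality of $P$ if $P$ is
abelian or if $p>5$.
\end{Corollary}

Theorem \ref{thm2} appears to be new, but several of the ideas used here are not.
The closest earlier argument is that of \cite{LR}, which also lets $\HH^1$ act on
the centre, passes to a basic algebra, and exploits central socle elements and the
vanishing of derivations on $p$-th powers. Producing Lie ideals from
derivation-invariant ideals of a commutative ring is classical; see for instance
\cite{Jo}. The condition $s\circ f\neq 0$ says that Tradler's BV operator \cite{Tr}
is nonzero in degree $1$. This operator was applied to the Lie structure of
$\HH^1(kG)$ in \cite{BKL}. Its nonvanishing on blocks is the method used in
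\cite{ABR} and \cite{An} to produce outer derivations, building on \cite{FJL}.
Lemma \ref{derivation-Lemma} below is in substance a special case of the criterion
in \cite{An}, and the weaker fact that $\HH^1(B)\neq 0$ for a nontrivial normal
defect group is due to Todea \cite{To}. We prove the lemma directly, with a
derivation similar to one used for another purpose in \cite[Proposition 10.2]{LW}.

Sections \ref{quoted-Section} and \ref{block-Section} fix notation and state the
quoted results. Theorem \ref{thm2} is proved in Section \ref{symmetric-Section}.
Section \ref{twisted-Section} contains the two calculations needed to deduce
Theorem \ref{thm1} in Section \ref{thm1-Section}. Corollary \ref{cor1} is proved
in an appendix.

\section{Conventions and quoted results} \label{quoted-Section}

Algebras are finite-dimensional, associative and unital over $k$. Simple Lie
algebras are nonabelian by convention. For an algebra $A$ we write $Z(A)$ for the
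centre, $J(A)$ for the radical, and $[A,A]$ for the span of the commutators
$[a,b]=ab-ba$. The Lie algebra $\HH^1(A)=\Der(A)/\IDer(A)$ of derivations modulo
inner derivations is a Morita invariant.

A derivation $f$ satisfies $f([a,b])=[f(a),b]+[a,f(b)]$, so it preserves both
$[A,A]$ and $Z(A)$. Inner derivations vanish on $Z(A)$. If $z\in Z(A)$, then $zf$
is a derivation, which is inner if $f$ is. Thus $\HH^1(A)$ is a $Z(A)$-module. For
$f,g\in\Der(A)$ and $z\in Z(A)$ the Leibniz rule gives
\begin{equation} \label{eq-Leibniz}
[f,zg]=f(z)g+z[f,g].
\end{equation}
We call an ideal $I$ of $Z(A)$ \emph{invariant} if $f(I)\subseteq I$ for all
$f\in\Der(A)$.

A \emph{symmetrising form} on $A$ is a linear map $s:A\to k$ vanishing on $[A,A]$
such that the bilinear form $(a,b)\mapsto s(ab)$ is nondegenerate. Given such a
form and $f\in\Der(A)$, define $\Delta(f)\in A$ by
\begin{equation} \label{eq-Delta}
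s(\Delta(f)a)=s(f(a))\qquad\text{for all } a\in A.
\end{equation}
The element $\Delta(f)$ is central, because
$s([\Delta(f),a]b)=s(\Delta(f)[a,b])=s(f([a,b]))=0$ for all $a,b\in A$. The linear
map $\Delta:\Der(A)\to Z(A)$ vanishes on $\IDer(A)$, and $\Delta(f)\neq 0$ if and
only if $s\circ f\neq 0$. It induces the degree $1$ part of the BV operator of
\cite{Tr}, but we need nothing beyond the definition \eqref{eq-Delta}.

Finally, $A$ has an idempotent $i$ such that $AiA=A$ and such that $C=iAi$ is
basic, so that $C/J(C)$ is a product of copies of $k$. The algebras $A$ and $C$ are
Morita equivalent, $z\mapsto zi$ is an isomorphism $Z(A)\cong Z(C)$, and a
symmetrising form on $A$ restricts to one on $C$.

\begin{Theorem}[{\cite[Theorem 1]{Jac}}] \label{Jacobson}
If $P$ is an elementary abelian $p$-group with $|P|\geq 3$, then the Lie algebra
$\HH^1(kP)=\Der(kP)$ is simple.
\end{Theorem}

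\section{Background on blocks} \label{block-Section}

We refer to \cite{Li} for block theory. A nilpotent block has trivial inertial
quotient. Conversely, a block with an abelian defect group and trivial inertial
quotient is nilpotent (see \cite{BP}).

Let $P$ be a finite $p$-group, $E$ a $p'$-subgroup of $\Aut(P)$, and
$\alpha:E\times E\to k^\times$ a normalised $2$-cocycle. The twisted group algebra
$$k_\alpha(P\rtimes E)=\bigoplus_{e\in E}kP\,\hat e$$
contains $kP$ as a subalgebra, and its multiplication is determined by
$$\hat 1=1,\qquad \hat e\,\hat e'=\alpha(e,e')\,\widehat{ee'},\qquad
\hat e\,u=e(u)\,\hat e\qquad (e,e'\in E,\ u\in P).$$
The elements $u\hat e$ form a basis, and taking the coefficient of $1$ is a
symmetrising form. The ideal generated by $J(kP)$ is nilpotent, and the quotient by
it is the semisimple algebra $k_\alpha E$. Hence the radical of
$k_\alpha(P\rtimes E)$ has codimension $|E|$.

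\begin{Theorem}[{K\"ulshammer \cite{Ku}; see \cite[Theorem 6.14.1]{Li}}]
\label{Kuelshammer}
A block of $kG$ whose defect group $P$ is normal in $G$ is Morita equivalent to an
algebra $k_\alpha(P\rtimes E)$ as above, where the $p'$-subgroup $E$ of $\Aut(P)$
is isomorphic to the inertial quotient of the block.
\end{Theorem}

\section{On symmetric algebras with simple $\HH^1$ and proof of Theorem \ref{thm2}}
\label{symmetric-Section}

In this section $A$ is an indecomposable symmetric $k$-algebra with symmetrising
form $s$. Put $Z=Z(A)$ and $L=\HH^1(A)$. Since $A$ is indecomposable and $k$ is
algebraically closed, $Z=k\cdot 1\oplus J(Z)$ is local.

\begin{Lemma} \label{perfect-Lemma}
If $J(Z)L=0$ and $[L,L]=L$, then $\Delta=0$.
\end{Lemma}

\begin{proof}
For $f\in\Der(A)$, let $\chi(f)\in k$ be the residue of $\Delta(f)$ modulo $J(Z)$.
Let $f,g\in\Der(A)$. As $J(Z)L=0$, the derivation $(\Delta(f)-\chi(f))g$ is inner,
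so $s$ vanishes on its image. Hence for all $a\in A$ we have
$$s(f(g(a)))=s(\Delta(f)g(a))=\chi(f)\,s(g(a))=\chi(f)\,s(\Delta(g)a).$$
Interchanging $f$ and $g$ and subtracting gives
\begin{equation} \label{eq-bracket}
\Delta([f,g])=\chi(f)\Delta(g)-\chi(g)\Delta(f).
\end{equation}
Reducing this modulo $J(Z)$ shows that $\chi([f,g])=0$. Since $[L,L]=L$, brackets
and inner derivations together span $\Der(A)$, so $\chi=0$. Now \eqref{eq-bracket}
shows that $\Delta$ vanishes on brackets, and so $\Delta=0$ for the same reason.
\end{proof}

\begin{Lemma} \label{invariant-Lemma}
If $L$ is simple and $\Delta\neq 0$, then the only invariant ideals of $Z$ are $0$
and $Z$.
\end{Lemma}

\begin{proof}
Let $I$ be any proper invariant ideal of $Z$. By \eqref{eq-Leibniz}, $IL$ is a Lie
ideal of $L$. As $I$ is nilpotent and $L\neq 0$, we have $IL\neq L$. Thus $IL=0$.

If $J(Z)$ were invariant, this would give $J(Z)L=0$. Since $[L,L]=L$, Lemma
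\ref{perfect-Lemma} would then give $\Delta=0$. So $J(Z)$ is not invariant, and
there are $f\in\Der(A)$ and $z\in J(Z)$ such that $f(z)$ is a unit of $Z$. For
$y\in I$ the derivation $yf$ is inner, because $IL=0$. Hence $yf(z)=0$, and so
$y=0$.
\end{proof}

\begin{Lemma} \label{matrix-Lemma}
If the only invariant ideals of $Z$ are $0$ and $Z$, then $A\cong M_n(Z)$ for some
$n\geq 1$, and $z^p=0$ for all $z\in J(Z)$.
\end{Lemma}

\begin{proof}
Let $z\in J(Z)$. Every derivation annihilates $z^p$, so the proper ideal $z^pZ$ is
invariant. Thus $z^p=0$.

Let $C=iAi$ be a basic algebra as in Section \ref{quoted-Section}, and let $N$ be
the ideal of $C$ generated by $[C,C]$. Then $N\subseteq J(C)$, and every derivation
on $C$ preserves $N$. Consider the proper ideal
$$I=\{z\in Z\mid zi\in N\}$$
of $Z$. For $f\in\Der(A)$ the map $c\mapsto if(c)i$ is a derivation on $C$. It
annihilates the identity $i$ of $C$, so it sends $zi$ to $f(z)i$ for $z\in Z$.
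Therefore $I$ is invariant, and hence $I=0$. In other words, $N\cap Z(C)=0$.

Suppose that $N\neq 0$, and take $w\neq 0$ in the last nonzero power of $N$. Then
$Nw=0$, so
$$s(a[b,w])=s([a,b]w)=0\qquad\text{for all } a,b\in C.$$
By nondegeneracy, $w\in N\cap Z(C)$, which is a contradiction. Thus $N=0$, and
$C=Z(C)\cong Z$. So $A$ is Morita equivalent to the commutative local algebra $Z$.
Since projective $Z$-modules are free, $A\cong M_n(Z)$ for some $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The hypotheses say that $L$ is simple and $\Delta\neq 0$. Apply Lemma
\ref{invariant-Lemma} and then Lemma \ref{matrix-Lemma}.
\end{proof}

\section{Two calculations in $k_\alpha(P\rtimes E)$} \label{twisted-Section}

In this section $A=k_\alpha(P\rtimes E)$ is as in Section \ref{block-Section}, and
$s(a)$ is the coefficient of $1$ in $a\in A$. We let $E$ act linearly on $kP$. This
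action preserves $s$.

\begin{Lemma} \label{derivation-Lemma}
If $P\neq 1$, then $s\circ f\neq 0$ for some derivation $f$ on $A$.
\end{Lemma}

\begin{proof}
Since $P$ has a quotient of order $p$, there are a group homomorphism
$\lambda:P\to(k,+)$ and an element $x\in P$ with $\lambda(x)=1$. Let $X$ be the
conjugacy class of $x$ in $P$, and put $c=\sum_{v\in X}v^{-1}\in Z(kP)$. The formula
$$d(u)=\lambda(u)\,cu\qquad (u\in P)$$
defines a derivation $d$ on $kP$. The scalar $s(d(u))$ is $1$ if $u\in X$ and is
$0$ otherwise. The derivation $f=\sum_{e\in E}e^{-1}\circ d\circ e$ on $kP$
commutes with the action of $E$. It therefore extends to a derivation on $A$ by
$f(a\hat e)=f(a)\hat e$, where $a\in kP$ and $e\in E$. We have
$$s(f(x))=\sum_{e\in E}s(d(e(x)))=|\{e\in E\mid e(X)=X\}|\cdot 1_k .$$
This is nonzero, because the stabiliser of $X$ in $E$ is a $p'$-group.
\end{proof}

\begin{Lemma} \label{count-Lemma}
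If $A$ is indecomposable and $A\cong M_n(Z(A))$, then $P$ is abelian and $E=1$.
\end{Lemma}

\begin{proof}
Put $Z=Z(A)$. As $Z$ is local, $A/J(A)\cong M_n(k)$. So $n^2=|E|$, and hence
$\dim_k Z=|P|$ and $p\nmid n$. The matrix trace vanishes on commutators and is
multiplication by $n$ on scalar matrices. Thus $Z$ embeds in $A/[A,A]$.

Conjugation by $P$ permutes the basis elements $u\hat e$, so every element of $Z$
is a linear combination of $P$-orbit sums. Conjugate elements have the same image
in $A/[A,A]$, so orbits of length divisible by $p$ sum to zero there. If $u\hat e$
is fixed by $P$, then $e(v)=u^{-1}vu$ for all $v\in P$. This forces $e=1$ and
$u\in Z(P)$, since $e$ has order prime to $p$. The image of $Z$ in $A/[A,A]$
therefore lies in the span of the image of $Z(P)$. As $u$ and $e(u)$ are conjugate
in $A$, we obtain
$$|P|=\dim_k Z\ \leq\ \text{the number of $E$-orbits on $Z(P)$}.$$
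Hence $Z(P)=P$, and the subgroup $E$ of $\Aut(P)$ fixes every element of $P$.
\end{proof}

\section{Proof of Theorem \ref{thm1}} \label{thm1-Section}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{Kuelshammer}, $B$ is Morita equivalent to $A=k_\alpha(P\rtimes E)$,
where $E$ is isomorphic to the inertial quotient of $B$. In particular, $A$ is
indecomposable and $\HH^1(A)\cong\HH^1(B)$ as Lie algebras.

Assume (i). Then $P\neq 1$, since otherwise $A=k$. By Lemma \ref{derivation-Lemma}
we may apply Theorem \ref{thm2}, so $A\cong M_n(Z(A))$ and $z^p=0$ for all
$z\in J(Z(A))$. By Lemma \ref{count-Lemma}, $P$ is abelian and $E=1$. Thus $B$ is
nilpotent and $A=kP=Z(A)$. For $u\in P$ we get $u^p-1=(u-1)^p=0$, so $P$ is
elementary abelian. If $|P|=2$, then $\Der(kP)$ has dimension at most $2$ and is
therefore solvable. Hence $|P|\geq 3$, and (ii) holds.

Assume (ii). Then $E=1$, so $A=kP$ and $\HH^1(B)\cong\HH^1(kP)$. This Lie algebra
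is simple by Theorem \ref{Jacobson}.
\end{proof}

\section{Appendix: blocks with an arbitrary defect group}

Let $B$ be a block of $kG$ with defect group $P$, not necessarily normal in $G$, and
with fusion system $\CF$ on $P$. Let $s$ be the restriction to $B$ of the standard
symmetrising form on $kG$. Corollary \ref{cor1} relies on three further results.

\begin{itemize}
\item[(a)] If $J(B)=J(Z(B))B$, then $B$ is nilpotent and $P$ is abelian (Okuyama and
Tsushima \cite{OT}, in the form stated in \cite[Theorem 2.1]{LR}).
\item[(b)] If $B$ is nilpotent, then $B$ is Morita equivalent to $kP$ (Puig
\cite{Pu}).
\item[(c)] If there is $x\in P$ such that $\langle x\rangle$ is fully
$\CF$-centralised and $x\notin\Phi(C_P(x))$, then $\Delta\neq 0$ on $\Der(B)$
(Antrobus \cite[Lemma 3.2 and proof of Theorem 1.5]{An}). Such an element exists
whenever $P\neq 1$ and $p>5$ (\cite[Theorem 1.6]{An}, which depends on the
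classification of finite simple groups).
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor1}]
Suppose that $\HH^1(B)$ is simple. Then $P\neq 1$. If $P$ is abelian, then any
$x\in P\setminus\Phi(P)$ satisfies the condition in (c). So $\Delta\neq 0$ under
either hypothesis of the corollary. By Theorem \ref{thm2} we have
$B\cong M_n(Z(B))$, and $z^p=0$ for all $z\in J(Z(B))$. By (a), $B$ is nilpotent
and $P$ is abelian. By (b), $Z(B)\cong kP$ and $\HH^1(B)\cong\HH^1(kP)$. As in
Section \ref{thm1-Section}, it follows that $P$ is elementary abelian and
$|P|\geq 3$. The converse follows from (b) and Theorem \ref{Jacobson}.
\end{proof}

\end{document}
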